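\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\LIM}{\mathrm{LIM}^{(k)}}

\title{On the Number of Forbidden Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baber and Talbot asked whether forbidding $m+1$ hypergraphs can produce Tur\'an densities that $m$ hypergraphs cannot. We settle the version of this question for extremal constructions. For all $k\ge 3$ and $m\ge 1$ we exhibit a family of $m+1$ forbidden $k$-graphs that has no asymptotically extremal construction in common with any family of $m$ forbidden $k$-graphs, however large its members are. In particular, no bounded number of forbidden $k$-graphs suffices in Pikhurko's theorem on patterns, even without recursion.

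We also characterise, in terms of categorical products, the constructions that come arbitrarily close to being extremal for $m$ forbidden $k$-graphs. The question about the densities themselves is not resolved here.
\end{abstract}

\section{Introduction}\label{Intro}

A \emph{$k$-graph} is a $k$-uniform set system. Let $\cF$ be a family of $k$-graphs, each with at least one edge. Write $\ex(n,\cF)$ for the largest size of a $k$-graph on $n$ vertices with no subgraph in $\cF$, and let $\pi(\cF):=\lim_{n\to\infty}\ex(n,\cF)/\binom nk$ be the \emph{Tur\'an density} of $\cF$. See Keevash~\cite{Ke} for a survey. Let $\Pi^{(k)}_\infty$, $\Pi^{(k)}_{\mathrm{fin}}$ and $\Pi^{(k)}_m$ be the sets of Tur\'an densities of arbitrary families, of finite families, and of families with at most $m$ members.

For graphs, the number of forbidden subgraphs is asymptotically irrelevant. By the theorems of Erd\H os, Stone and Simonovits~\cite{ES,Si}, a member of least chromatic number determines both the density and the approximate structure of extremal graphs. For $k\ge3$ a family can have smaller density than each of its members, as shown by Balogh~\cite{Ba} and, with two members, by Mubayi and Pikhurko~\cite{MP}. Those results compare a family with its own members. They leave open whether some other, smaller family can do the same job.

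Pikhurko~\cite{Pi} proved that the optimal blow-ups of any minimal pattern, possibly with recursion, are the extremal $k$-graphs of a finite family. His proof uses the Removal Lemma, and the family that it provides is enormous. Several questions from that paper have since been answered. The set $\Pi^{(k)}_\infty$ contains intervals by a theorem of Liu and Pikhurko~\cite{LP}, and finite families can have transcendental densities and give undecidable problems; see Li and Liu~\cite{LL} and the references there. To our knowledge, the following question of Baber and Talbot~\cite{BT}, repeated in~\cite{Pi}, is still open: for $k\ge3$, which of the inclusions
\begin{equation}\label{eq:chain}
\Pi^{(k)}_1\subseteq\Pi^{(k)}_2\subseteq\Pi^{(k)}_3\subseteq\cdots
\end{equation}
are strict? Recent work on $\Pi^{(k)}_1$ includes~\cite{ADLY,XY}. For example, Xiao and Yang~\cite{XY} pass from a finite pattern to a single forbidden $k$-graph with a different density.

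A Tur\'an problem asks for a number and for the constructions that attain it. We show that, once the constructions are taken into account, every additional forbidden $k$-graph gives something new.

\begin{theorem}\label{th:main}
For all $k\ge3$ and $m\ge1$ there are a family $\cF$ of $m+1$ $k$-graphs and $\e>0$ such that every family $\cH$ of at most $m$ $k$-graphs satisfies
\[
\pi(\cH)\ge\pi(\cF)+\e\qquad\text{or}\qquad \pi(\cF\cup\cH)\le\pi(\cF)-\e .
\]
\end{theorem}

Thus $\cH$ either allows noticeably denser $k$-graphs than $\cF$ does, or excludes all large nearly extremal $\cF$-free $k$-graphs. The members of $\cH$ may be arbitrarily large and need not be related to those of $\cF$.

Let us restate this with the limit objects of~\cite[Section~5]{Pi}. Let $t(F,G)$ be the probability that a uniformly random map $V(F)\to V(G)$ sends edges to edges. Let $\LIM$ consist of the functions $\phi(F)=\lim_{i}t(F,G_i)$ that arise from sequences of $k$-graphs $G_i$ of increasing order. It is compact under pointwise convergence. The \emph{density} $\rho(\phi)$ is the value of $\phi$ on a single edge. Let $\cT(\cF)$ be the set of limits of $\cF$-free $k$-graphs whose densities tend to $\pi(\cF)$, and let $\cT^{(k)}_m$ be the union of $\cT(\cF)$ over all $\cF$ with at most $m$ members. Then $\Pi^{(k)}_m=\rho(\cT^{(k)}_m)$.

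\begin{corollary}\label{cr:limits}
Let $k\ge3$ and $m\ge1$. For the family $\cF$ constructed in the proof of Theorem~\ref{th:main}, the set $\cT(\cF)$ is disjoint from the closure of $\cT^{(k)}_m$. Hence all inclusions
\[
\cT^{(k)}_1\subseteq\cT^{(k)}_2\subseteq\cT^{(k)}_3\subseteq\cdots
\]
are strict, and they stay strict after taking closures.
\end{corollary}

A pattern without recursion and without repeated indices is just a $k$-graph $G$. It is \emph{minimal} if deleting any vertex lowers its Lagrangian. The next result shows that the size of the family in~\cite[Theorem~3]{Pi} cannot be bounded in terms of $k$, whichever proof is used.

\begin{corollary}\label{cr:pattern}
For all $k\ge3$ and $m\ge1$ there is a minimal $k$-graph $G$ with the following property. If, for infinitely many $n$, some largest $n$-vertex blow-up of $G$ is a maximum $\cH$-free $k$-graph, then $|\cH|>m$.
\end{corollary}

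The obstruction behind these results comes from categorical products, and it is the only obstruction to being nearly extremal. Call $\phi\in\LIM$ \emph{$m$-separable} if every finite collection of $k$-graphs with Lagrangians larger than $\rho(\phi)$ can be split into at most $m$ non-empty groups so that $\phi$ vanishes on the product of each group. (Products and Lagrangians are defined in Section~\ref{notation}.)

\begin{theorem}\label{th:char}
Let $k\ge2$ and $m\ge1$. For $\phi\in\LIM$ the following are equivalent.
\begin{enumerate}
\item For every $\e>0$ there is a family $\cH$ of at most $m$ $k$-graphs such that $\phi$ vanishes on $\cH$ and $\pi(\cH)\le\rho(\phi)+\e$.
\item $\phi$ is $m$-separable.
\end{enumerate}
Moreover, the $m$-separable limits form a closed set that contains $\cT^{(k)}_m$, and the set of their densities is the closure of $\Pi^{(k)}_m$.
\end{theorem}

These results fall short of deciding~\eqref{eq:chain}. They do not exclude that the number $\pi(\cF)$ from Theorem~\ref{th:main} is also the density of a single $k$-graph with entirely different extremal constructions. They do show that no inclusion in~\eqref{eq:chain} can be reversed by an argument that keeps an extremal construction.

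Section~\ref{notation} collects definitions and standard facts. Theorems~\ref{th:main} and~\ref{th:char} are proved in Sections~\ref{main} and~\ref{char}, and the corollaries in Section~\ref{cors}. Section~\ref{conclusion} contains some open questions.

\section{Notation}\label{notation}

We identify a hypergraph with its edge set, and write $v(H)$ for its number of vertices. Let $[n]:=\{1,\dots,n\}$ and let $K_n^t$ be the complete $t$-graph on $[n]$.

\subsection{Homomorphisms and Lagrangians}

A \emph{homomorphism} from $F$ to $H$ is a map $V(F)\to V(H)$ sending edges to edges. We write $F\to H$ if one exists. We call $H$ \emph{$\cF$-hom-free} if $F\not\to H$ for all $F\in\cF$.

The \emph{product} $H\times H'$ of two $k$-graphs has vertex set $V(H)\times V(H')$. A $k$-set is an edge if its two projections are edges of $H$ and $H'$. Clearly,
\begin{equation}\label{eq:prod}
F\to H\times H'\quad\Longleftrightarrow\quad F\to H\ \text{ and }\ F\to H'.
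\end{equation}
This is the categorical product familiar from Hedetniemi's problem; see Hell and Ne\v set\v ril~\cite{HN}.

A \emph{weighting} of a set is a probability vector on it. For a $t$-graph $J$ and a weighting $\by$ of $V(J)$ put
\[
\lambda_J(\by):=t!\sum_{e\in J}\prod_{v\in e}y_v .
\]
This is the probability that $t$ independent $\by$-random vertices form an edge. (For $t=0$ it is $1$ if $\emptyset\in J$, and $0$ otherwise.) Its maximum over $\by$ is the \emph{Lagrangian} $\Lambda_J$. For $n\ge t$ let
\[
\kappa_t(n):=n(n-1)\cdots(n-t+1)/n^t .
\]
By Maclaurin's inequality, $\kappa_t(n)$ is the Lagrangian of $K_n^t$, and for $t\ge2$ only the uniform weighting attains it. For $t\ge2$ we have $1-t^2/n\le\kappa_t(n)\le1-1/n$.

A pair of vertices is \emph{covered} if it lies in an edge, and $J$ \emph{covers pairs} if all its pairs are covered. Let $\omega(J)$ be the largest size of a vertex set all of whose pairs are covered in $J$. Let $\tau(J)$ be the least size of a vertex set that meets every edge.

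\begin{lemma}\label{lm:standard}
Let $t,k\ge2$.
\begin{enumerate}
\item[(a)] Every $t$-graph $J$ with an edge has a subgraph that covers pairs and has the same Lagrangian. Consequently, if $n\ge t$ and $\omega(J)\le n$, then $\Lambda_J\le\kappa_t(n)$.
\item[(b)] For a finite family $\cF$ of $k$-graphs, $\pi(\cF)$ is the supremum of $\Lambda_H$ over all $\cF$-hom-free $k$-graphs $H$.
\item[(c)] For $s\ge k$, every $k$-graph $H$ has a subgraph $J$ with $v(J)\le s$ and $\Lambda_J\ge\kappa_k(s)\Lambda_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are well known; see~\cite[Sections 2 and 3]{Ke}. For (c), sample $s$ vertices independently from an optimal weighting of $H$. The expected value of $\lambda_H$ at the empirical weighting of the sample is $\kappa_k(s)\Lambda_H$.
\end{proof}

We also need the equality case of Mubayi's extension of Tur\'an's theorem.

\begin{theorem}[Mubayi~\cite{Mu}]\label{th:Mubayi}
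Let $2\le t\le n$ and let $n$ divide $N$. A $t$-graph $J$ on $N$ vertices with $\omega(J)\le n$ has at most $\binom nt(N/n)^t$ edges. If equality holds, then $V(J)$ has a partition into $n$ equal classes such that $J$ consists of the $t$-sets that meet $t$ different classes.
\end{theorem}

\subsection{Limits}

\begin{lemma}\label{lm:limits}
Let $\phi\in\LIM$.
\begin{enumerate}
\item[(a)] If $F\to J$ and $\phi(J)>0$, then $\phi(F)>0$.
\item[(b)] For every $s\ge k$ there is a $k$-graph $J$ with $\phi(J)>0$ and $\Lambda_J\ge\kappa_k(s)\rho(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J'$ is obtained from $J$ by cloning a vertex, then $t(J',G)\ge t(J,G)^2$ by the Cauchy--Schwarz inequality. As $F$ is a subgraph of a blow-up of $J$, this proves (a).

For (b), let $G_i$ converge to $\phi$. Pull the edges of $G_i$ back along a uniformly random map $[s]\to V(G_i)$. This gives a random $k$-graph on $[s]$, whose distribution converges along a subsequence. In the limit its expected size is $\binom sk\rho(\phi)$. So some $J$ of at least this size has positive limiting probability. Then $\phi(J)>0$ and $\Lambda_J\ge k!\,|J|/s^k\ge\kappa_k(s)\rho(\phi)$.
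\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{main}

Fix $k\ge3$ and $m\ge1$. Here is the plan. Our extremal $k$-graphs have $m$ special vertices that meet all edges. On the remaining vertices, the link of the $j$-th special vertex is complete $n_j$-partite, where $n_1\ll n_2\ll\dots\ll n_m$. Each of these $m+1$ restrictions (the number of special vertices, and the $m$ numbers of classes) is enforced by one forbidden $k$-graph.

We then build $k$-graphs $H_0,\dots,H_m$ with larger Lagrangians. The $k$-graph $H_0$ is complete, and $H_j$ improves the $j$-th link. The point is that $H_j$ can be chosen with far fewer than $n_{j+1}$ vertices. So for $i<j$, in the product $H_j\times H_i$, the second coordinate can be used to colour the improved link with fewer than $n_j$ colours. It follows that any $k$-graph mapping to two of the $H_j$ also maps to the extremal construction.

\subsection{The Parameters}

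Let $\cS$ be the collection of non-empty subsets of $[m]$ with at most $k$ elements. For a probability vector $\bx=(x_0,x_1,\dots,x_m)$ and $S\in\cS$ put
\[
w_S(\bx):=\frac{k!}{(k-|S|)!}\,x_0^{k-|S|}\prod_{j\in S}x_j,\qquad q(\bx):=\sum_{S\in\cS}w_S(\bx),
\]
and let $\gamma^*$ be the maximum of $q$. The $w_S$ are distinct terms in the expansion of $(x_0+\dots+x_m)^k$, and none of them is a pure power. Hence $0<\gamma^*<1$.

These polynomials arise as follows. Suppose that $A=\{a_1,\dots,a_m\}$ meets every edge of a $k$-graph $H$ and that $U:=V(H)\setminus A$ is non-empty. For $S\in\cS$ let $H[S]$ be the $(k-|S|)$-graph on $U$ formed by the sets $X$ with $X\cup\{a_j:j\in S\}\in H$. Every weighting of $V(H)$ can be written as $x_j$ on $a_j$ and $x_0\by$ on $U$, where $\by$ is a weighting of $U$. The value of $\lambda_H$ at this weighting is
\begin{equation}\label{eq:decomp}
\sum_{S\in\cS}w_S(\bx)\,\lambda_{H[S]}(\by).
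\end{equation}
We abbreviate $H[\{j\}]$ to $H[j]$.

\begin{lemma}\label{lm:eta}
There is $\eta>0$ such that $q(\bx)\ge\gamma^*-\eta$ implies $w_S(\bx)\ge\eta$ for all $S\in\cS$.
\end{lemma}

\begin{proof}
By compactness, it is enough to show that every maximiser $\bx$ of $q$ has positive coordinates. We have
\[
q(\bx)=\sum_{t=1}^k\frac{k!}{(k-t)!}\,x_0^{k-t}\,\sigma_t(x_1,\dots,x_m),
\]
where $\sigma_t$ is the $t$-th elementary symmetric polynomial.

Suppose that $x_0=0$. Since $q(\bx)>0$, we have $m\ge k$ and $q(\bx)\le\kappa_k(m)$. But the terms $t=k-1$ and $t=k$ alone contribute $\kappa_k(m+1)>\kappa_k(m)$ at the uniform vector. So $x_0>0$.

If $x_1,\dots,x_m$ are not all equal, then replacing them by their average increases $\sigma_2$ and decreases no $\sigma_t$, which is impossible. So they are equal, and they are positive because $q(\bx)>0$.
\end{proof}

Let $C$ be an integer that is sufficiently large in terms of $k$, $m$ and $\eta$. In particular,
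\begin{equation}\label{eq:C}
C>k^2/\eta,\qquad C\ge 4m^2k^2,\qquad \kappa_k(C)>\gamma^*.
\end{equation}
Define recursively
\[
P_j:=n_1\cdots n_{j-1},\qquad n_j:=(CP_j)^6\qquad(j\in[m]),
\]
where $P_1=1$. Put $N:=n_m$ and $P_{m+1}:=n_1\cdots n_m$. Note that $n_j$ divides $n_{j+1}$. Let
\[
d_{\{j\}}:=\kappa_{k-1}(n_j)\quad(j\in[m]),\qquad d_S:=\kappa_{k-|S|}(N)\quad(|S|\ge2),
\]
and
\[
\gamma:=\max_{\bx}\sum_{S\in\cS}d_S\,w_S(\bx).
\]
Since $1-k^2/n_1\le d_S\le1$ and $q\le1$, we have
\begin{equation}\label{eq:gamma}
\gamma^*-\eta\le\gamma^*-k^2/n_1\le\gamma\le\gamma^*.
\end{equation}

Call a $k$-graph $G$ \emph{standard} if $V(G)=A\cup U$ with $A=\{a_1,\dots,a_m\}$, $|U|=N$ and $A\cap U=\emptyset$, and the following conditions hold.
\begin{itemize}
\item Every edge meets $A$, and every $k$-set with at least two vertices in $A$ is an edge.
\item For each $j\in[m]$ there is a colouring $\chi_j\colon U\to[n_j]$ with equal colour classes such that $G[j]$ consists of the $(k-1)$-sets on which $\chi_j$ is injective.
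\end{itemize}
No relation between the colourings is required. Standard $k$-graphs exist. For each of them the uniform weighting $\by$ of $U$ gives $\lambda_{G[S]}(\by)=d_S$, so $\Lambda_G\ge\gamma$ by~\eqref{eq:decomp}.

\subsection{The Forbidden Family}

Let $B$ be a $k$-graph and let $D$ be a set of pairs of its vertices. Let $B^D$ be obtained from $B$ by adding, for each pair in $D$, an edge that consists of this pair and $k-2$ new vertices. Call a homomorphism defined on $B$ \emph{$D$-separating} if it identifies no pair from $D$. Every homomorphism $B^D\to H$ restricts to a $D$-separating one on $B$. Conversely, if $H$ covers pairs, then every $D$-separating homomorphism $B\to H$ extends to $B^D$. This device is standard in Lagrangian arguments; see, for example,~\cite{Mu,Sid}.

\medskip\noindent\textbf{The $k$-graph $F_0$.}
We encode the usual search tree for a small vertex cover. Let $Y_0$ be a single edge and let $D_0:=\emptyset$. To obtain $(Y_{t+1},D_{t+1})$, take an edge $e$ and, for each $v\in e$, a new disjoint copy of $(Y_t,D_t)$. Let $D_{t+1}$ consist of the pairs inherited from the copies and of all pairs $\{v,v'\}$ where $v\in e$ and $v'$ lies in the copy assigned to $v$.

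A $k$-graph $H$ admits a $D_t$-separating homomorphism from $Y_t$ if and only if $\tau(H)>t$. This is clear for $t=0$. The induction step holds because $\tau(H)>t+1$ if and only if $H$ has an edge $e$ with $\tau(H-v)>t$ for all $v\in e$. Put $F_0:=Y_m^{D_m}$.

\medskip\noindent\textbf{The $k$-graphs $F_j$ for $1\le j<m$.}
Start with vertices $b_1,\dots,b_m$ and build a $k$-graph $B$ as follows, using new vertices at each step.
\begin{itemize}
\item For each $l\in[m]$ add a \emph{sunflower} at $b_l$, that is, $m+1$ edges any two of which meet exactly in $b_l$.
\item For each $l$ with $j\le l\le m$ add a set $Z_l$ of $n_j+1$ vertices. For each pair in $Z_l$ add an edge that consists of $b_l$, this pair, and $k-3$ further vertices.
\end{itemize}
Let $D$ consist of all pairs inside one sunflower and all pairs that contain some $b_l$. Put $F_j:=B^D$.

\medskip\noindent\textbf{The $k$-graph $F_m$.}
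Let $F_m:=B^D$, where $B$ has $m+N+1$ vertices and no edges, and $D$ consists of all pairs.

\medskip
Finally, let $\cF:=\{F_0,F_1,\dots,F_m\}$.

\begin{lemma}\label{lm:free}
Every standard $k$-graph $G$ is $\cF$-hom-free.
\end{lemma}

\begin{proof}
We have $F_0\not\to G$ as $\tau(G)\le m$, and $F_m\not\to G$ as $v(G)=m+N$.

Suppose that $f$ is a homomorphism $F_j\to G$ with $1\le j<m$. It is injective on each sunflower. If $f(b_l)\notin A$, then the $m+1$ edges of the image of the sunflower at $b_l$ meet $A$ in disjoint non-empty sets, which is impossible. So $f$ maps $\{b_1,\dots,b_m\}$ bijectively onto $A$, and it maps all other vertices of $B$ into $U$.

One of the $m-j+1$ vertices $b_j,\dots,b_m$, say $b_l$, is therefore sent to some $a_i$ with $i\le j$. Then $\chi_i\circ f$ is injective on $Z_l$. This contradicts $|Z_l|>n_j\ge n_i$.
\end{proof}

\subsection{The Extremal $k$-Graphs}

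\begin{lemma}\label{lm:extremal}
Let $H$ be an $\cF$-hom-free $k$-graph that covers pairs. Then $v(H)\le m+N$. If $\Lambda_H\ge\gamma$, then $\Lambda_H=\gamma$ and $H$ is standard.
\end{lemma}

\begin{proof}
Since $F_m\not\to H$ and $F_0\not\to H$, we have $v(H)\le m+N$ and $\tau(H)\le m$. Assume that $\Lambda_H\ge\gamma$. If $v(H)\le m$, then $\Lambda_H\le q(\bx)$ for some $\bx$ with $x_0=0$, which contradicts~\eqref{eq:gamma} and Lemma~\ref{lm:eta}.

So we can choose $A=\{a_1,\dots,a_m\}$ meeting all edges, and $U:=V(H)\setminus A$ satisfies $1\le|U|\le N$. Label the vertices of $A$ so that
\[
\omega(H[1])\le\dots\le\omega(H[m]).
\]
Let $\bx$ and $\by$ describe an optimal weighting of $H$. By~\eqref{eq:decomp} and~\eqref{eq:gamma},
\[
\gamma^*-\frac{k^2}{n_1}\le\Lambda_H=q(\bx)-\sum_{S\in\cS}w_S(\bx)\bigl(1-\lambda_{H[S]}(\by)\bigr).
\]
Lemma~\ref{lm:eta} gives $w_S(\bx)\ge\eta$ for all $S$. Hence $1-\lambda_{H[l]}(\by)\le k^2/(\eta n_1)$ for every $l\in[m]$.

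Sample $s:=(m+1)(k-1)$ vertices independently from $\by$. As $C$ is large, $\binom s{k-1}k^2/(\eta n_1)<1$. So with positive probability every $k-1$ of the samples form an edge of $H[l]$, and then the samples are distinct. Thus each $H[l]$ has $m+1$ disjoint edges.

We claim that $\omega(H[j])\le n_j$ for all $j\in[m]$. For $j=m$ this follows from $|U|\le N$. Suppose that it fails for some $j<m$. Send $b_l$ to $a_l$ for each $l$, and map the sunflower at $b_l$ using $m+1$ disjoint edges of $H[l]$. For $l\ge j$ we have $\omega(H[l])>n_j$. So we can send $Z_l$ to $n_j+1$ vertices of $U$ whose pairs are covered in $H[l]$, and send the remaining vertices to those of the covering edges. This is a $D$-separating homomorphism. Hence $F_j\to H$, a contradiction.

The claim, Lemma~\ref{lm:standard}(a) and the bound $|U|\le N$ give $\lambda_{H[S]}(\by)\le d_S$ for every $S\in\cS$. By~\eqref{eq:decomp}, $\Lambda_H\le\gamma$. So equality holds, and since all $w_S(\bx)$ are positive,
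\[
\lambda_{H[S]}(\by)=d_S\qquad\text{for every }S\in\cS.
\]
For $S=\{m\}$ this forces $|U|=N$ and $\by$ to be uniform. It follows that $H[S]$ is complete whenever $|S|\ge2$, and that $H[j]$ has exactly $\binom{n_j}{k-1}(N/n_j)^{k-1}$ edges. Theorem~\ref{th:Mubayi} now supplies the colourings $\chi_j$.
\end{proof}

By Lemmas~\ref{lm:standard}, \ref{lm:free} and~\ref{lm:extremal}, we have $\pi(\cF)=\gamma$. Only finitely many $k$-graphs have at most $m+N$ vertices, up to isomorphism. So there is $\e_0\in(0,\gamma)$ such that
\begin{equation}\label{eq:gap}
\text{every $\cF$-hom-free $J$ with $\Lambda_J>\gamma-\e_0$ has a standard subgraph.}
\end{equation}

\subsection{Key Lemma}

\begin{lemma}\label{lm:key}
For every standard $k$-graph $G$ there are $k$-graphs $H_0,\dots,H_m$ such that $\Lambda_{H_j}>\gamma$ for all $j$, and $H_j\times H_i\to G$ whenever $0\le i<j\le m$.
\end{lemma}

\begin{proof}
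Let $H_0:=K_C^k$. By~\eqref{eq:C} and~\eqref{eq:gamma}, $\Lambda_{H_0}>\gamma$.

\medskip\noindent\emph{Construction of $H_j$.}
Fix $j\in[m]$ and put $h:=2CP_j$. The \emph{type} of $u\in U$ is the vector $(\chi_1(u),\dots,\chi_{j-1}(u))$. There are at most $P_j$ types; for $j=1$ there is exactly one. Call a type \emph{heavy} if more than $mP_jhN/n_j$ vertices have it. Let $T$ be the set of heavy types, and let $\delta N$ be the number of vertices whose type is not heavy. Then $\delta\le2mCP_j^3/n_j$, so by~\eqref{eq:C}
\begin{equation}\label{eq:delta}
\delta^2\le\frac{4m^2C^2P_j^6}{n_j^2}=\frac{4m^2}{C^4n_j}\le\frac1{Cn_j}.
\end{equation}
In particular, $(k-1)\delta<1$.

Let $W:=T\times[Cn_j]$, and regard the first coordinate of an element of $W$ as its type. The $k$-graph $H_j$ has vertex set $A\cup W$ and the following edges:
\begin{itemize}
\item all $k$-sets with at least two vertices in $A$;
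\item for $l\ge j$, all sets $X\cup\{a_l\}$ where $X$ is a $(k-1)$-subset of $W$;
\item for $l<j$, all such sets in which the types of the elements of $X$ have distinct $l$-th entries.
\end{itemize}
Note that $v(H_j)\le m+CP_jn_j\le2CP_{j+1}$. Together with $v(H_0)=C$, this shows that
\begin{equation}\label{eq:size}
v(H_i)\le h\qquad\text{for all }0\le i<j.
\end{equation}

\noindent\emph{The Lagrangian of $H_j$.}
Choose a uniformly random vertex of $U$ conditioned on having a heavy type, and pair its type with an independent uniform element of $[Cn_j]$. Let $\by$ be the resulting weighting of $W$. All its entries are at most $1/(Cn_j)$. Hence, whenever $H_j[S]$ is complete,
\begin{equation}\label{eq:complete}
\lambda_{H_j[S]}(\by)\ge1-\frac{k^2}{Cn_j}.
\end{equation}

This covers every $S$ except $S=\{l\}$ with $l<j$. For such $l$, take $k-1$ independent uniform vertices of $U$. They have distinct $\chi_l$-colours with probability $d_{\{l\}}$. As the colour classes are equal, this probability does not change if we condition on the value of any one of the vertices. So with probability at least $d_{\{l\}}(1-(k-1)\delta)$ the colours are distinct and all the types are heavy. Since $(1-\delta)^{-(k-1)}\ge1+(k-1)\delta$, we get from~\eqref{eq:delta} that
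\[
\lambda_{H_j[l]}(\by)\ge d_{\{l\}}\,\frac{1-(k-1)\delta}{(1-\delta)^{k-1}}\ge d_{\{l\}}\bigl(1-k^2\delta^2\bigr)\ge d_{\{l\}}-\frac{k^2}{Cn_j}.
\]

Thus $\lambda_{H_j[S]}(\by)\ge d_S-k^2/(Cn_j)$ for every $S\in\cS$. For $S=\{j\}$ this bound improves by $1/n_j$, because~\eqref{eq:complete} applies and $d_{\{j\}}\le1-1/n_j$.

Let $\bx$ attain the maximum in the definition of $\gamma$. Then $q(\bx)\ge\gamma\ge\gamma^*-\eta$, so $w_{\{j\}}(\bx)\ge\eta$ by Lemma~\ref{lm:eta}. By~\eqref{eq:decomp} and~\eqref{eq:C},
\[
\Lambda_{H_j}\ge\gamma+\frac{\eta}{n_j}-\frac{k^2}{Cn_j}>\gamma .
\]

\noindent\emph{The products.}
Let $0\le i<j$. For each $\theta\in T$ and $z\in V(H_i)$ we choose a vertex $u(\theta,z)\in U$ of type $\theta$, in such a way that for every $l\ge j$ all chosen vertices have distinct $\chi_l$-colours. This can be done greedily. Indeed, by~\eqref{eq:size} there are at most $P_jh$ choices to make. Each of them rules out at most $\sum_{l\ge j}N/n_l\le mN/n_j$ vertices, while a heavy type has more than $mP_jhN/n_j$ vertices. In particular, the chosen vertices are distinct.

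Define $f\colon V(H_j)\times V(H_i)\to V(G)$ by
\[
f(a_l,z):=a_l,\qquad f\bigl((\theta,c),z\bigr):=u(\theta,z).
\]
Take an edge $e$ of $H_j\times H_i$. Its first coordinates form an edge of $H_j$, and its second coordinates are distinct. Hence $f$ is injective on $e$, and $f(e)$ meets $A$. If $f(e)$ has at least two vertices in $A$, then it is an edge of $G$.

Otherwise $f(e)=X\cup\{a_l\}$ with $X\subseteq U$. If $l<j$, then $\chi_l$ is injective on $X$ by the definition of $H_j$, since $f$ preserves types. If $l\ge j$, then $\chi_l$ is injective on $X$ by the choice of the vertices $u(\theta,z)$. In both cases $f(e)\in G$. So $f$ is a homomorphism.
\end{proof}

\subsection{Completing the Proof}

Fix $k$-graphs $H_0,\dots,H_m$ as in Lemma~\ref{lm:key} for each of the finitely many standard $k$-graphs. Choose $\e\in(0,\e_0]$ so that all their Lagrangians are at least $\gamma+\e$.

Suppose that $\cH$ has at most $m$ members and violates both inequalities of Theorem~\ref{th:main}. Since $\pi(\cF\cup\cH)>\gamma-\e$, Lemma~\ref{lm:standard}(b) and~\eqref{eq:gap} give a standard $k$-graph $G$ that is $\cH$-hom-free. Let $H_0,\dots,H_m$ be the $k$-graphs fixed for $G$.

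Since $\pi(\cH)<\gamma+\e$, none of them is $\cH$-hom-free. By the pigeonhole principle, there are $F\in\cH$ and $i<j$ with $F\to H_i$ and $F\to H_j$. By~\eqref{eq:prod},
\[
F\to H_j\times H_i\to G,
\]
a contradiction. This proves Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:char}}\label{char}

\textbf{1 $\Rightarrow$ 2.}
Let $J_1,\dots,J_t$ have Lagrangians larger than $\rho(\phi)$. Take $\cH$ as in Part~1, with $\e$ so small that $\pi(\cH)<\Lambda_{J_i}$ for all $i$. By Lemma~\ref{lm:standard}(b), each $J_i$ receives a homomorphism from some member of $\cH$. Group the $J_i$ according to a choice of this member. By~\eqref{eq:prod}, the product of each group receives a homomorphism from a member of $\cH$. So $\phi$ vanishes on the product by Lemma~\ref{lm:limits}(a).

\medskip\noindent\textbf{2 $\Rightarrow$ 1.}
Let $s\ge k$. Consider all $k$-graphs, up to isomorphism, with at most $s$ vertices and Lagrangian larger than $\rho(\phi)$. Split them as in the definition of $m$-separability, and let $\cH$ consist of the products of the groups. Then $\phi$ vanishes on $\cH$.

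A product maps to each of its factors. So in an $\cH$-hom-free $k$-graph every subgraph with at most $s$ vertices has Lagrangian at most $\rho(\phi)$. Parts (b) and (c) of Lemma~\ref{lm:standard} give $\pi(\cH)\le\rho(\phi)/\kappa_k(s)$. This is at most $\rho(\phi)+\e$ for large $s$.

\medskip
It remains to prove the last sentence of the theorem. Every $\phi\in\cT(\cH)$ vanishes on $\cH$ and has density $\pi(\cH)$. So every element of $\cT^{(k)}_m$ satisfies Part~1.

Let $m$-separable limits $\phi_n$ converge to $\phi$, and let $J_1,\dots,J_t$ have Lagrangians larger than $\rho(\phi)$. These Lagrangians also exceed $\rho(\phi_n)$ for all large $n$. One of the finitely many splittings works for infinitely many $\phi_n$, and so it works for $\phi$. Thus the set of $m$-separable limits is closed, and hence compact. Its image under $\rho$ is a closed set that contains $\Pi^{(k)}_m$.

Conversely, let $\phi$ be $m$-separable and take $\cH$ as in Part~1. The $k$-graphs given by Lemma~\ref{lm:limits}(b) are $\cH$-hom-free by Lemma~\ref{lm:limits}(a). Hence $\rho(\phi)\le\pi(\cH)\le\rho(\phi)+\e$. As $\e$ is arbitrary, $\rho(\phi)$ lies in the closure of $\Pi^{(k)}_m$.\qed

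\section{Proofs of Corollaries~\ref{cr:limits} and~\ref{cr:pattern}}\label{cors}

We keep the notation of Section~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cr:limits}]
Let $\phi\in\cT(\cF)$, so that $\rho(\phi)=\gamma$ and $\phi$ vanishes on $\cF$. By Lemma~\ref{lm:limits} there is an $\cF$-hom-free $J$ with $\phi(J)>0$ and $\Lambda_J>\gamma-\e_0$. By~\eqref{eq:gap}, $\phi(G)>0$ for some standard $G$.

In any splitting of the $k$-graphs $H_0,\dots,H_m$ of Lemma~\ref{lm:key} into at most $m$ groups, two of them share a group. The product of this group maps to $G$, so $\phi$ is positive on it. Thus $\phi$ is not $m$-separable. By Theorem~\ref{th:char}, it lies outside the closure of $\cT^{(k)}_m$. Finally, $\cT(\cF)$ is a non-empty subset of $\cT^{(k)}_{m+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:pattern}]
Let $G$ be standard. By Lemma~\ref{lm:free} and~\eqref{eq:gap}, deleting a vertex of $G$ leaves a $k$-graph with Lagrangian less than $\gamma$, while $\Lambda_G\ge\gamma$. So $G$ is minimal.

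The largest blow-ups of $G$ are $\cF$-free, and their densities tend to $\Lambda_G=\pi(\cF)$. If infinitely many of them are maximum $\cH$-free, then a subsequence converges to an element of $\cT(\cF)\cap\cT(\cH)$. Corollary~\ref{cr:limits} implies that $|\cH|>m$.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

By Theorem~\ref{th:char}, a real $\alpha$ lies outside the closure of $\Pi^{(k)}_m$ exactly when no limit of density $\alpha$ is $m$-separable. For $\alpha=\pi(\cF)$ we have verified this for all limits that are extremal for $\cF$. To separate two terms of~\eqref{eq:chain} in this way one would have to handle all other limits of the same density, and we see no way of doing so.

The obstruction already appears for very small $3$-graphs. Let $S_n$ be the $3$-graph whose edges are $\{a,u,v\}$ for a fixed vertex $a$ and all pairs $\{u,v\}$ from a further $n$-set. Its Lagrangian is $\frac49(1-\frac1n)$. Both $S_5$ and $K_4^3$ have Lagrangian larger than $\Lambda_{S_4}=\frac13$, and $S_5\times K_4^3\to S_4$. So the optimal blow-ups of $S_4$ are not asymptotically extremal for any single $3$-graph. The numbers $\frac49(1-\frac1n)$ are therefore natural test cases for~\eqref{eq:chain}.

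\begin{question}
Is $\frac49(1-\frac1n)$ the Tur\'an density of a single $3$-graph for every $n\ge4$?
\end{question}

Our examples are large: the number of vertices of a standard $k$-graph is at least doubly exponential in $m$. So they are far from matching the size of the families in~\cite{Pi}.

\begin{question}
For fixed $k\ge3$, how many forbidden $k$-graphs may be needed to make the optimal blow-ups of a minimal $n$-vertex $k$-graph asymptotically extremal? Can this number be superpolynomial in $n$?
\end{question}

Finally, $\pi(\cF)$ tends to $1$ as $m\to\infty$ in our construction. It would be interesting to determine, for fixed $k$, the least $\alpha$ such that for every $m$ and every $\e>0$ some extremal limit of density less than $\alpha+\e$ fails to be $m$-separable.

\end{document}
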